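\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\hilb}{hilb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{From the omega invariant to the $g$-polynomial by a greedy recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35 (14T15, 52B45)}

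\begin{document}

\begin{abstract}
Fink, Shaw and Speyer proved that Speyer's polynomial $g_M(t)$ has nonnegative coefficients whenever the contractions of $M$ by its proper flats are connected and the minors of $M$ have nonnegative $\omega$-invariant.
We give an elementary proof.
The definition of $g_M(t)$ is a sum over the total orders of the ground set, and contracting or deleting one element changes each greedy basis by one element.
Together these facts give a recursion with nonnegative coefficients, and no intersection theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $M$ is a matroid of rank $r$ on a ground set $E$ of size $n$, and $c(M)$ counts its connected components.
We write $\NN[t]$ for the set of polynomials with nonnegative integer coefficients.

Speyer \cite{Speyer} attached a polynomial $g_M(t)\in\ZZ[t]$ to each matroid realizable over $\mathbb C$, in order to bound the face numbers of matroidal subdivisions of a hypersimplex.
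Fink and Speyer \cite{FS} extended the definition to all matroids; we recall it in Section~\ref{gSection}.
By convention $g_M=0$ if $M$ has a loop or a coloop, and $g_M=1$ if $E$ is empty.
Speyer's bounds would follow for arbitrary subdivisions from the next statement, which he proved for matroids realizable over $\mathbb C$.

\begin{conj}\label{gConj}
Every matroid $M$ satisfies $g_M(t)\in\NN[t]$.
\end{conj}

The degree of $g_M(t)$ is at most $r$.
Fink, Shaw and Speyer \cite{FSS} named the coefficient of $t^r$ the \newword{$\omega$-invariant}, written $\omega(M)$.
Its nonnegativity has since been proved by Berget and Fink \cite{BF}, and again by Eur, Fink and Larson \cite{EFL}.
Conjecture~\ref{gConj} itself is known for paving matroids \cite{Wang} and, more generally, for split matroids \cite{GX}, but to our knowledge it is open in general.
We use none of these positivity results.

\subsection{Main results}
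Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.5]{FSS}}]\label{Main}
Assume that every minor of $M$ has nonnegative $\omega$-invariant, and that the contraction of $M$ by each proper flat is connected. Then $g_M(t)\in\NN[t]$.
\end{theorem}

It follows at once from an expansion that requires neither hypothesis.

\begin{theorem}\label{Expansion}
Let $M$ be nonempty, with no loops or coloops. There are polynomials $p_F(t)\in\NN[t]$, indexed by the proper flats $F$ of $M$, such that
\[ g_M(t)=\sum_F (-1)^{c(M)-c(M/F)}\,\omega(M/F)\,t^{\rank(M/F)}\,p_F(t). \]
\end{theorem}

Both theorems are proved in Section~\ref{ProofSection}.
There we also show that the flats spanned by nonempty subsets of any one basis can be left out of the sum, which slightly weakens the hypotheses of Theorem~\ref{Main}.

The only earlier proof of Theorem~\ref{Main} that we know is the original one.
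It starts from a formula of Berget, Eur, Spink and Tseng for $g_M(t)$ in terms of tautological Chern classes \cite[Theorem 10.12]{BEST}.
It then uses their computation of the Minkowski weights of these classes \cite[Proposition 7.4]{BEST}, the Katz--Payne map from piecewise polynomials to Minkowski weights \cite{KP}, and the fan displacement rule of Fulton and Sturmfels \cite{FuSt}.
We need none of these four results.
We start from the definition of $g_M(t)$, and all our positivity comes from one telescoping sum, in Lemma~\ref{Cut}.

Several ideas are borrowed.
From \cite{FSS} we take the plan of splitting a formula for $g_M(t)$ along flats, so that the last minor contributes $\omega$; Theorem~\ref{Expansion} is implicit in that argument.
The sums over total orders in Section~\ref{OrdersSection} are the localization sums of \cite{BEST}, and the functions $S_N$ and $Q_N$ are equivariant Chern polynomials of its tautological classes.
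Our change of variables rescales the one behind \cite[Theorem D]{BEST}, and Proposition~\ref{gFormula} is a form of \cite[Theorem 3.8 and Corollary 3.9]{FSS}.
Greedy bases of deletions and contractions are compared in \cite[Section 4]{BEST}, to compute the Tutte polynomial.
Other recursions that split along facets of the permutahedron appear in \cite{LMW, BKR}.
What we add is the positive recursion of Lemma~\ref{Cut}, which closes up because the matroid in each factor is allowed to vary independently of the others.

\section{Sums over total orders}\label{OrdersSection}

\subsection{Piecewise polynomials}
From now on, ground sets are nonempty.
We write a total order on $E$ as a word $w=w_1\cdots w_n$, with initial segments $w[i]=\{w_1,\dots,w_i\}$.
Take a variable $z_e$ for each $e\in E$, and put
\[ D(w)=\prod_{i=1}^{n-1}(z_{w_i}-z_{w_{i+1}}). \]
A \newword{piecewise polynomial} is a function $f$ from total orders to $\ZZ[t][z_e : e\in E]$ such that $f(w)\equiv f(\bar w) \bmod (z_p-z_q)$ whenever $\bar w$ comes from $w$ by swapping two adjacent letters $p$ and $q$.
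These functions form a ring. The following fact is standard.

\begin{lemma}\label{NoPoles}
If $f$ is a piecewise polynomial, then $\int f:=\sum_w f(w)/D(w)$ is a polynomial.
\end{lemma}

\begin{proof}
The only possible poles are simple poles along the hyperplanes $z_p=z_q$, coming from the orders in which $p$ and $q$ are adjacent.
These orders fall into pairs $w,\bar w$.
On $z_p=z_q$ the numerators of a pair agree, while $D(w)/(z_p-z_q)$ and $D(\bar w)/(z_p-z_q)$ are opposite. So the poles cancel.
\end{proof}

Let $\br{f}\in\ZZ[t]$ be the value of $\int f$ at $z=0$. We use two properties of this operation.
\begin{enumerate}
\item[(a)] Only the part of $f$ of degree $n-1$ in $z$ contributes to $\br f$. In particular, $\br1$ is $1$ if $n=1$ and $0$ otherwise.
\item[(b)] If a fixed variable $z_e$ divides every $f(w)$, then $\br f=0$.
\end{enumerate}
Both follow from Lemma~\ref{NoPoles}, applied to the homogeneous parts of $f$ and to $f/z_e$ respectively.

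\subsection{Greedy bases}
The \newword{greedy basis} of a matroid $N$ on $E$ is
\[ B_N(w)=\{w_i : \rank_N(w[i])>\rank_N(w[i-1])\}. \]
For $a,b\in\NN[t]$, define
\[ S_N^{a,b}(w)=\prod_{e\in B_N(w)}(a+bz_e), \qquad Q_N^{a,b}(w)=\prod_{e\notin B_N(w)}(a-bz_e). \]
Swapping adjacent letters $p,q$ either fixes $B_N(w)$ or trades one of $p,q$ for the other, so these are piecewise polynomials.
A \newword{tautological product} is any product of such functions, in which $N$, $a$ and $b$ may differ from one function to the next.
Its \newword{length} is its total number of linear factors.

Three functions will describe the $g$-polynomial:
\[ S_N=S_N^{1,1}, \qquad P_M=Q_M^{0,1}\,Q_M^{1,t}, \qquad A_M(w)=\frac{P_M(w)}{1-tz_{w_n}}. \]
We use $A_M$ only when $M$ has no coloops.
Then $w_n\notin B_M(w)$, so the denominator cancels a factor of $P_M(w)$.
As $1-tz_{w_n}$ is a piecewise polynomial that is nonzero modulo each $z_p-z_q$, the quotient $A_M$ is a piecewise polynomial too.

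Let $\emptyset\subsetneq X\subsetneq E$, and let $w'$ and $w''$ be total orders on $X$ and $E\setminus X$.
The definition of the greedy basis gives $B_N(w'w'')=B_{N|X}(w')\sqcup B_{N/X}(w'')$.
Hence each of our functions $f$ splits as $f(w'w'')=(f|X)(w')\cdot(f/X)(w'')$, as follows:
\begin{equation}\label{Split}
\begin{array}{c|ccc}
f & S_N^{a,b} & Q_N^{a,b} & A_M\\[2pt] \hline
f|X\rule{0pt}{13pt} & S_{N|X}^{a,b} & Q_{N|X}^{a,b} & P_{M|X}\\[4pt]
f/X & S_{N/X}^{a,b} & Q_{N/X}^{a,b} & A_{M/X}
\end{array}
\end{equation}
Here $M/X$ has no coloops because $M$ has none. We split products factor by factor.

\subsection{The $g$-polynomial}\label{gSection}
Let $M$ have no loops or coloops, and let $\delta_B\in\RR^E$ be the indicator vector of $B$.
For a basis $B$, let $\Cone_B(M)$ be the cone generated by the vectors $\delta_{B'}-\delta_B$, where $B'$ runs over the bases.
For a pointed rational cone $C$, let $\hilb(C)$ be the rational function $\sum_{m\in C\cap\ZZ^E}T^m$ in variables $T_e$.
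Fink and Speyer \cite[Sections 3, 5 and 8]{FS} show that
\begin{equation}\label{Definition}
\sum_{B}\hilb(\Cone_B(M))\prod_{e\in B}(1+uT_e^{-1})\prod_{e\notin B}(1+vT_e)
\end{equation}
is a Laurent polynomial in $T$ whose value at $T=(1,\dots,1)$ has the form $h_M(1-uv)$ for a polynomial $h_M$.
The $g$-polynomial is defined by $g_M(t)=(-1)^{c(M)}h_M(-t)$.

\begin{prop}\label{gFormula}
If $M$ has no loops or coloops, then
\[ t\,\br{S_MA_M}=(-1)^{c(M)-1}g_M(t) \qquad\text{and}\qquad t\,\br{A_M}=(-1)^{c(M)-1}\omega(M)\,t^r . \]
\end{prop}

\begin{proof}
By the greedy algorithm, the polar of $\Cone_B(M)$ is the union of the chambers $\{x_{w_1}\ge\dots\ge x_{w_n}\}$ with $B_M(w)=B$, and these overlap only in cones of lower dimension.
We apply Brion's polarization trick \cite[Sections 2--4]{BP}: polarity preserves linear relations among indicator functions of cones, and $\hilb$ extends to a linear function of these that vanishes on cones containing a line.
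The polar of a lower-dimensional cone contains a line, and the polar of a chamber is the unimodular cone generated by the $\delta_{w_{i+1}}-\delta_{w_i}$. Thus
\[ \hilb(\Cone_B(M))=\sum_{w\,:\,B_M(w)=B}\ \prod_{i=1}^{n-1}\frac{1}{1-T_{w_{i+1}}/T_{w_i}}, \]
and \eqref{Definition} equals
\[ \sum_w \frac{\prod_{e\in B_M(w)}(T_e+u)\ \prod_{e\notin B_M(w)}T_e(1+vT_e)}{T_{w_n}\prod_{i=1}^{n-1}(T_{w_i}-T_{w_{i+1}})}. \]
Substitute $u=-1-t$, $v=-1$ and $T_e=1-tz_e$. Then $1-uv=-t$, and
\[ T_e+u=-t(1+z_e),\qquad 1+vT_e=-t(-z_e),\qquad T_p-T_q=-t(z_p-z_q). \]
There are $n$ factors $-t$ in the numerator and $n-1$ in the denominator, so the sum becomes $-t\int S_MA_M$.
Setting $z=0$ gives the first formula.

The coefficient of $t^j$ in $A_M$ is homogeneous of degree $n-r+j$ in $z$, and $S_M$ does not involve $t$.
By (a), only $j=r-1$ contributes to $\br{A_M}$, and only the constant term $1$ of $S_M$ contributes to the coefficient of $t^{r-1}$ in $\br{S_MA_M}$.
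So $\br{A_M}$ is the $t^{r-1}$ term of $\br{S_MA_M}$, which gives the second formula.
\end{proof}

\section{Removing a linear factor}

\begin{lemma}\label{Cut}
Let $W$ be $S_N^{a,b}$ or $Q_N^{a,b}$, of positive length.
There are a matroid $\tilde N$ on $E$ and a family $\cX$ of nonempty proper subsets of $E$ with the following properties.
The function $\tilde W$ obtained from $W$ by replacing $N$ with $\tilde N$ has length one less than $W$.
If $\phi$ is any product of functions from \eqref{Split}, and $\tilde f=\tilde W\phi$, then
\begin{equation}\label{Recursion}
\br{W\phi}=a\,\br{\tilde f}+b\sum_{X\in\cX}\br{\tilde f|X}\,\br{\tilde f/X}.
\end{equation}
\end{lemma}

\begin{proof}
First let $W=S_N^{a,b}$. Choose a nonloop $e$ of $N$.
Let $\tilde N$ be $N/e$ with $e$ put back as a loop, and let $\cX=\{X : e\in\cl_N(X)\setminus X\}$.
The difference $\rank_N(X)-\rank_{\tilde N}(X)$ is $1$ if $e\in\cl_N(X)$ and $0$ otherwise.
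Given $w$, write $e=w_j$, and let $k\le j$ be the least index with $e\in\cl_N(w[k])$.
Along the initial segments of $w$, the difference of ranks changes only at step $k$, so $B_N(w)=B_{\tilde N}(w)\sqcup\{w_k\}$.
Therefore $W(w)=(a+bz_{w_k})\tilde W(w)$. Moreover
\[ z_{w_k}=z_e+\sum_{k\le i<j}(z_{w_i}-z_{w_{i+1}}), \]
and $k\le i<j$ holds exactly when $w[i]\in\cX$.

Next let $W=Q_N^{a,b}$. Choose an element $e$ that is not a coloop of $N$.
Let $\tilde N$ be $N\setminus e$ with $e$ put back as a coloop, and let $\cX=\{X : e \text{ is a coloop of } N|X\}$.
Now $\rank_{\tilde N}(X)-\rank_N(X)$ is $1$ if $X$ contains a circuit of $N$ through $e$, and $0$ otherwise.
Write $e=w_j$, and let $k\ge j$ be the least index such that $w[k]$ contains such a circuit.
Then $B_{\tilde N}(w)=B_N(w)\sqcup\{w_k\}$, so $W(w)=(a-bz_{w_k})\tilde W(w)$. Moreover
\[ -z_{w_k}=-z_e+\sum_{j\le i<k}(z_{w_i}-z_{w_{i+1}}), \]
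and $j\le i<k$ holds exactly when $w[i]\in\cX$.

In both cases, with a sign that does not depend on $w$, we have shown that
\[ W(w)\phi(w)=\Big(a\pm bz_e+b\sum_{i\,:\,w[i]\in\cX}(z_{w_i}-z_{w_{i+1}})\Big)\tilde f(w). \]
If $w=w'w''$ with $w'=w_1\cdots w_i$, then $D(w)=D(w')\,(z_{w_i}-z_{w_{i+1}})\,D(w'')$.
So dividing by $D(w)$ and summing over $w$ gives
\[ \int W\phi=(a\pm bz_e)\int\tilde f+b\sum_{X\in\cX}\Big(\int\tilde f|X\Big)\Big(\int\tilde f/X\Big). \]
All these sums are polynomials by Lemma~\ref{NoPoles}, so we may set $z=0$.
\end{proof}

\begin{cor}\label{Positive}
If $f$ is a tautological product, then $\br f\in\NN[t]$.
\end{cor}

\begin{proof}
We induct on the length, over all ground sets.
In length $0$ we have $f=1$, and (a) applies.
Otherwise \eqref{Recursion} expresses $\br f$ in terms of shorter tautological products, using only sums, products and the coefficients $a,b\in\NN[t]$.
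\end{proof}

\section{Proof of Theorems~\ref{Main} and~\ref{Expansion}}\label{ProofSection}

We apply the same recursion to $\br{S_MA_M}$, letting the first of the two matroids vary.

\begin{lemma}\label{TwoMatroids}
Let $M$ have no loops or coloops, and let $N$ be any matroid on $E$.
Then $\br{S_NA_M}$ is an $\NN[t]$-linear combination of the $\br{A_{M/F}}$, where $F$ runs over the proper flats of $M$.
\end{lemma}

\begin{proof}
We induct on the rank of $N$, over all $M$.
In rank $0$ we have $S_N=1$, and we take $F=\emptyset$.
Otherwise Lemma~\ref{Cut} gives
\begin{equation}\label{MainRecursion}
\br{S_NA_M}=\br{S_{\tilde N}A_M}+\sum_{X\in\cX}\br{S_{\tilde N|X}\,P_{M|X}}\,\br{S_{\tilde N/X}\,A_{M/X}}.
\end{equation}
If $X$ is not a flat of $M$, then $M/X$ has a loop $\ell$. In that case $z_\ell$ divides every value of $A_{M/X}$, and the summand vanishes by (b).
If $X$ is a flat, then $M/X$ has no loops or coloops, and its contractions by proper flats are contractions of $M$ by proper flats.
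The coefficient $\br{S_{\tilde N|X}P_{M|X}}$ lies in $\NN[t]$ by Corollary~\ref{Positive}.
Since $\tilde N$ and $\tilde N/X$ have smaller rank than $N$, the inductive hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Expansion}]
Take $N=M$ in Lemma~\ref{TwoMatroids}, multiply by $t$, and apply Proposition~\ref{gFormula} to $M$ and to each $M/F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $M$ is empty or has a loop or coloop, then $g_M$ is $1$ or $0$.
Otherwise $\emptyset$ is a proper flat, so $c(M)=c(M/F)=1$ for every proper flat $F$.
Every term in Theorem~\ref{Expansion} then lies in $\NN[t]$.
\end{proof}

\begin{example}
Let $M$ be uniform of rank $2$ on $\{1,\dots,n\}$, with $n\ge3$.
Apply \eqref{MainRecursion} with $N=M$ and $e=1$. No member of $\cX$ is a flat, so only the first term survives.
Apply it again with $e=2$. Now $\tilde N$ has rank $0$, and the flats in $\cX$ are $\{3\},\dots,\{n\}$.
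Each contributes $1$, because its contraction is uniform of rank $1$ and has $\omega=1$.
Thus $g_M(t)=(n-2)t+\omega(M)t^2$.
\end{example}

The freedom to choose $e$ gives a small strengthening, which was not needed above.

\begin{prop}\label{Omit}
Fix a basis $B$ of $M$. In Theorem~\ref{Expansion}, one can take $p_F=0$ for all flats $F$ spanned by nonempty subsets of $B$.
\end{prop}

\begin{proof}
Run \eqref{MainRecursion} from $N=M$, always choosing $e$ in $B$.
Inductively, each term to be expanded has the form $\br{S_NA_{M/X}}$, where $N$ is $M/(X\cup Z)$ with the elements of some $Z\subseteq B\setminus X$ put back as loops.
If such an $N$ has positive rank, then it has a nonloop in $B$, so the choice is possible.
A step enlarges $X$ to a flat $F$ only when $e\notin F\cup Z$ and $e\in\cl_M(F\cup Z)$.
If $F$ were spanned by $F\cap B$, this would contradict the independence of $B$.
\end{proof}

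\begin{example}
Let $M$ be the rank $3$ matroid on $\{1,\dots,5\}$ whose only dependent triples are $\{1,2,5\}$ and $\{3,4,5\}$.
In \cite[Example 4.2]{FSS}, the Minkowski weight used in the original proof is negative at the flat $\{5\}$, the only proper flat with disconnected contraction.
Proposition~\ref{Omit} removes this flat as soon as $5\in B$, and all remaining signs in Theorem~\ref{Expansion} are positive.
In general one basis does not account for every disconnected contraction, so this does not settle Conjecture~\ref{gConj}.
\end{example}

\end{document}
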